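\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{The minimax Bures risk of quantum state estimation\\ in every dimension and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The best worst-case error with which a quantum state can be estimated from $n$ copies, in squared Bures distance or infidelity, is of order $1/n$. The constant in this rate has not been known for mixed states, because eigenvalues of order $1/n$ lie outside the reach of Gaussian approximations. For qubits, Acharya and Gu\c{t}\u{a} placed it between $5/4$ and $3/2$, and reduced the question to a conjecture about the Hellinger risk of estimating the bias of a coin.

\vspace{2mm}
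\noindent
We prove that for $d$-dimensional states of rank at most $r$, and collective measurements, the minimax constant is exactly $rd-r(r+1)/2+(r-1)/4$. It equals $5/4$ for qubits and $(d-1)(2d+1)/4$ for unrestricted states. The constant is attained by Keyl's measurement with an explicit rule for the eigenvalues, and the relative error in the upper bound does not depend on $d$ or $r$. We also prove the coin conjecture, by constructing an estimator of the square root of a Poisson mean whose mean square error never exceeds $1/4$.
\end{abstract}

\section{Introduction}

In quantum state tomography one measures $n$ copies of an unknown state $\rho$ and reports an estimate $\hat\rho_n$. The error is commonly expressed through the fidelity $F(\rho,\sigma):=\|\sqrt\rho\sqrt\sigma\|_1^2$, either as the infidelity $1-F$ or as the squared Bures distance $D_B^2:=2(1-\sqrt F)$. Let $\mathcal S_{d,r}$ be the set of states on $\mathbb C^d$ of rank at most $r$, where $d\ge2$ and $1\le r\le d$. We study the \emph{minimax risk}
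\begin{equation}
R_n(d,r):=\inf_{\hat\rho_n}\ \sup_{\rho\in\mathcal S_{d,r}}\E\left[D_B(\rho,\hat\rho_n)^2\right],
\end{equation}
where the infimum runs over all measurements on $\rho^{\otimes n}$ and all estimators.

The order of this risk is well understood. After the work of Haah et al.\ \cite{Haah} and O'Donnell and Wright \cite{OW}, the number of copies needed for infidelity $\epsilon$ was shown to be $\Theta(rd/\epsilon)$, with the lower bound due to Yuen \cite{Yuen} and the upper bound to Pelecanos, Spilecki and Wright \cite{PSW}. For pure states, Hayashi's optimal measurement has mean infidelity $(d-1)/(n+d)$ \cite{Hayashi}. Pelecanos, Spilecki, Tang and Wright \cite{PSTW} apply it to a random purification of $\rho$, which gives mean infidelity at most $(rd-1)/(n+rd)$. To our knowledge, $rd-1$ is the best constant previously available for general $d$ and $r$.

Sharp constants for mixed states are known in local and Bayesian formulations. Local asymptotic normality gives them near a fixed state with distinct nonzero eigenvalues \cite{GJK,KG,LN}, and the Bayes risk of a qubit with a fixed isotropic prior was found in \cite{Bagan}. These results do not control the maximum risk, since the worst state may move with $n$ towards the boundary or towards a degenerate spectrum. The maximum risk was studied by Acharya and Gu\c{t}\u{a} \cite{AG}, who bounded the qubit constant between $5/4$ and $3/2$. They traced the gap to the estimation of a binomial parameter of order $1/n$ in squared Hellinger distance, and conjectured that the minimax constant of that classical problem is $1/4$.

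We determine the minimax constant for all $d$ and $r$:
\begin{equation}\label{eq:main}
\lim_{n\to\infty}nR_n(d,r)=C_{d,r}:=rd-\frac{r(r+1)}2+\frac{r-1}4 .
\end{equation}
The same limit holds for the infidelity. In particular $C_{2,2}=5/4$, which closes the gap in \cite{AG}. The constant is smaller than $rd-1$ whenever $r\ge2$, and for $r=d$ the ratio of the two tends to $1/2$ as $d$ grows.

Our estimator uses the measurement of Keyl \cite{Keyl} on a Poisson number of copies. It needs no preliminary localisation, and its analysis uses no Gaussian approximation. We bound the fidelity by the diagonal of a Cholesky factor of $\rho$ in the measured basis. Given this basis and the other rows of the measured Young diagram, each row is a Poisson variable reweighted by a log-concave function. Two inequalities for such variables, together with the branching rule of the symmetric group, then bound the risk at all states at once.

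Section \ref{sec:est} describes the estimator and states the two inequalities. Section \ref{sec:bounds} proves the upper and lower bounds which make up \eqref{eq:main}. Section \ref{sec:hell} settles the Hellinger conjecture, for any finite alphabet. The two inequalities are proved in the appendix.

\section{Estimator based on collective measurements}\label{sec:est}

\subsection{Irreducible representations and Keyl's measurement}

We recall some standard facts; see \cite{Keyl} and \cite{OW}. Under the actions of $U(d)$ and of the symmetric group,
$$(\mathbb C^d)^{\otimes N}=\bigoplus_\lambda\mathcal H_\lambda\otimes\mathcal K_\lambda ,$$
where $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ runs over the partitions of $N$. Put $\ell_i:=\lambda_i+d-i$ and $V(\ell):=\prod_{i<j}(\ell_i-\ell_j)$, and let $V_0:=V(d-1,\dots,1,0)$. Then
$$\dim\mathcal H_\lambda=\frac{V(\ell)}{V_0},\qquad \dim\mathcal K_\lambda=\frac{N!\,V(\ell)}{\prod_i\ell_i!}.$$
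Write $e_i$ for the standard basis vectors. The branching rule $\dim\mathcal K_\lambda=\sum_i\dim\mathcal K_{\lambda-e_i}$ is equivalent to
\begin{equation}\label{eq:branch}
\sum_{i=1}^dq_i=N,\qquad q_i:=\ell_i\,\frac{V(\ell-e_i)}{V(\ell)} .
\end{equation}
Note that $q_i=0$ when $\lambda_i=0$.

Let $\pi_\lambda$ be the representation on $\mathcal H_\lambda$, with unit highest weight vector $\phi_\lambda$. Keyl's measurement has outcomes $(\lambda,U)$, with $U\in U(d)$, and elements
$$\dim\mathcal H_\lambda\cdot\pi_\lambda(U)|\phi_\lambda\rangle\langle\phi_\lambda|\pi_\lambda(U)^*\otimes\mathbf 1\ dU ,$$
where $dU$ is the Haar probability measure. On $\rho^{\otimes N}$ its outcome has density
\begin{equation}\label{eq:keyl}
\dim\mathcal H_\lambda\,\dim\mathcal K_\lambda\prod_{i=1}^d\Delta_i(U^*\rho U)^{\lambda_i-\lambda_{i+1}} .
\end{equation}
Here $\Delta_i$ is the $i$th leading principal minor, $\lambda_{d+1}=0$ and $0^0=1$.

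\subsection{The eigenvalue rule}\label{sec:rule}

All rows but the $d$th will use the classical transform $\sqrt{k+1/4}$ of a Poisson count \cite{Anscombe,Brown}. The $d$th row needs a more careful choice. For $k\ge0$ put
\begin{equation}\label{eq:b}
u_k:=\frac{k!}{\Gamma(k+1/2)},\qquad
b_k:=u_k\left(1+\frac{3/40}{k+1/2}+\frac{1/100}{(k+1/2)(k+3/2)}\right),
\end{equation}
and define
\begin{equation}\label{eq:a}
a_k:=\begin{cases}
0.5,&k=0,\\
1.31,&k=1,\\
1.505,&k=2,\\
2.106,&k=4,\\
b_k,&k=3\text{ or }k\ge5.
\end{cases}
\end{equation}
The idea of adjusting an estimator at a few small counts was used by Braess and Sauer \cite{BS} for the Kullback--Leibler risk. We check in Appendix \ref{app:seq} that
\begin{equation}\label{eq:g}
g_k:=a_k^2-k-\tfrac14\in[0,\tfrac12]\qquad\text{for all }k\ge0 .
\end{equation}
Given the outcome $(\lambda,U)$, set for $i=1,\dots,r$
$$\alpha_i:=\begin{cases}\sqrt{\ell_i+1/4},&i<d,\\ a_{\ell_d},&i=d.\end{cases}$$
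The estimate is
\begin{equation}\label{eq:est}
\hat\rho:=\frac1T\,U\operatorname{diag}(\alpha_1^2,\dots,\alpha_r^2,0,\dots,0)\,U^*,\qquad T:=\sum_{i=1}^r\alpha_i^2 .
\end{equation}
For a mixed qubit, its eigenvalues are proportional to $\lambda_1+5/4$ and $a_{\lambda_2}^2$.

It remains to choose $N$. Given $n\ge1000$ copies, let $s:=2\sqrt{n\log n}$ and $\nu:=n-s$. Draw $N$ from the Poisson distribution $\mathrm{Po}(\nu)$ conditioned on $|N-\nu|\le s$, so that $N\le n$. Measure $N$ of the copies and output \eqref{eq:est}. We call this estimator $\hat\rho_n$.

\subsection{Two inequalities for log-concave weights}

Call a nonnegative sequence $(w_k)$ \emph{log-concave} if its support is an interval of integers on which $w_{k+1}/w_k$ is nonincreasing. Such a sequence grows at most geometrically, so all the series below converge. Define
$$Q(w):=\sum_{k\ge0}\frac{\sqrt{w_kw_{k+1}}}{k!}.$$

\begin{lem}\label{lem:upper}
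If $w_0=0$ and $(w_k/k^2)_{k\ge1}$ is log-concave, then
$$\sum_{k\ge0}\frac{w_k}{k!}\sqrt{k+\tfrac14}\ \ge\ Q(w).$$
\end{lem}

\begin{lem}\label{lem:last}
If $(w_k)_{k\ge0}$ is log-concave, $w_0>0$ and $\theta\ge\sqrt{w_1/w_0}$, then
$$\sum_{k\ge0}\frac{w_k}{k!}\left(a_k^2-2\theta a_k\right)\ \le\ \sum_{k\ge0}\frac{w_k}{k!}\left(k+\tfrac14\right)-2\theta\,Q(w).$$
\end{lem}

The proofs are given in Appendices \ref{app:upper} and \ref{app:last}.

\section{Upper and lower bounds}\label{sec:bounds}

\subsection{The upper bound}

\begin{theorem}\label{th:upper}
For all $d\ge2$, $1\le r\le d$ and $n\ge1000$, the estimator of Section \ref{sec:rule} satisfies
$$\sup_{\rho\in\mathcal S_{d,r}}\E\left[D_B(\rho,\hat\rho_n)^2\right]\le\frac{C_{d,r}}n\left(1+8\sqrt{\frac{\log n}n}\right).$$
\end{theorem}

The main step is the following bound for an unconditioned Poisson number of copies, which has no error term. Put
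$$c:=\sum_{i=1}^r\left(d-i+\tfrac14\right)=C_{d,r}+\tfrac14 .$$

\begin{prop}\label{prop:poisson}
Let $\nu>0$ and $\rho\in\mathcal S_{d,r}$, and compute \eqref{eq:est} from $N\sim\mathrm{Po}(\nu)$ copies. Then
\begin{equation}\label{eq:poisson}
\E\left[(\sqrt T-\sqrt\nu)^2+\sqrt{\nu T}\,D_B(\rho,\hat\rho)^2\right]\le c .
\end{equation}
\end{prop}

\begin{proof}
The quantity in brackets equals $\nu+T-2\sqrt{\nu TF(\rho,\hat\rho)}$. Its expectation is continuous in $\rho$ by dominated convergence, so we may assume that $\rho$ has rank exactly $r$. Then $\lambda_i=0$ for $i>r$, by \eqref{eq:keyl}.

\emph{The fidelity.} For almost every $U$ the first $r$ leading minors of $U^*\rho U$ are positive. Hence there is a Cholesky factorisation $\nu U^*\rho U=LL^*$, where $L$ is a $d\times r$ matrix with $L_{ji}=0$ for $j<i$ and $\theta_i:=L_{ii}>0$. Let $A$ be the $d\times r$ matrix with diagonal $\alpha_1,\dots,\alpha_r$ and zeros elsewhere, so that $TU^*\hat\rho U=AA^*$. Then
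\begin{equation}\label{eq:fid}
\sqrt{\nu TF(\rho,\hat\rho)}=\|A^*L\|_1\ge\Tr A^*L=\sum_{i=1}^r\alpha_i\theta_i .
\end{equation}

\emph{The law of one row.} We have $\Delta_i(\nu U^*\rho U)=\theta_1^2\cdots\theta_i^2$ for $i\le r$. Multiplying \eqref{eq:keyl} by $e^{-\nu}\nu^N/N!$ shows that $(\lambda,U)$ has density
$$\frac{e^{-\nu}}{V_0}\,\frac{V(\ell)^2}{\prod_{j=1}^d\ell_j!}\,\prod_{j=1}^r\theta_j^{2\lambda_j}.$$
Here $\lambda$ runs over all partitions with at most $r$ rows, and the $\theta_j$ depend on the outcome only through $U$.

Fix $i\le r$, and write $\E_i$ for the expectation conditional on $U$ and on all $\ell_j$ with $j\ne i$. With the conventions $\ell_0=\infty$ and $\ell_{d+1}=-1$, let
$$f(k):=\prod_{j<i}(\ell_j-k)\prod_{i<j\le d}(k-\ell_j)\quad\text{if }\ell_{i+1}<k<\ell_{i-1},$$
and $f(k):=0$ otherwise; the first product starts at $j=1$. The conditional probability of $\ell_i=k$ is $w_k/k!$, where $w_k$ is proportional to $f(k)^2\theta_i^{2k}$. When $\ell_i=k$ we have $q_i=kf(k-1)/f(k)$. This includes the smallest allowed $k$, where both sides vanish. Therefore
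\begin{equation}\label{eq:q}
\E_i[q_i]=\theta_i\sum_{k\ge1}\frac{\sqrt{w_{k-1}w_k}}{(k-1)!}=\theta_i\,Q(w).
\end{equation}

\emph{The contribution of one row.} Suppose that $i<d$. Then $w_0=0$. On its support, $f(k)/k$ is a product of positive affine functions and the positive concave function $1-\ell_d/k$. So $w_k/k^2$ is log-concave, and Lemma \ref{lem:upper} applies. If instead $i=d$, then $f$ is log-concave and nonincreasing on $k\ge0$. So $w$ is log-concave, $w_0>0$ and $w_1\le\theta_d^2w_0$, and Lemma \ref{lem:last} applies. In both cases \eqref{eq:q} gives
$$\E_i\left[\alpha_i^2-2\alpha_i\theta_i\right]\le\E_i\left[\ell_i+\tfrac14-2q_i\right].$$

Take expectations and sum over $i\le r$. We have $\sum_{i\le r}(\ell_i+\frac14)=N+c$, and $\sum_{i\le r}q_i=N$ by \eqref{eq:branch}. In view of \eqref{eq:fid}, the left side of \eqref{eq:poisson} is at most $\nu+\E[N+c-2N]=c$.
\end{proof}

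\begin{proof}[Proof of Theorem \ref{th:upper}]
First let $N\sim\mathrm{Po}(\nu)$ with $\nu\ge1$. We show that the first term in \eqref{eq:poisson} accounts for almost $1/4$. By Jensen's inequality,
$$\operatorname{Cov}\big(N,\sqrt{N+1}\big)=\nu\,\E\big[\sqrt{N+2}-\sqrt{N+1}\big]\ge\frac{\nu}{2\sqrt{\nu+2}} .$$
By Cauchy--Schwarz, the standard deviation of $\sqrt{N+1}$ is therefore at least $\frac12(1+2/\nu)^{-1/2}\ge\frac12-\frac1{2\nu}$.

From \eqref{eq:g} and $c\ge5/4$ we get $0\le T-(N+1)\le c$. Since $\E[1/(N+1)]\le1/\nu$, the $L^2$ norm of $\sqrt T-\sqrt{N+1}$ is at most $c/(2\sqrt\nu)$. The triangle inequality now gives
$$\E(\sqrt T-\sqrt\nu)^2\ge\frac14-\frac1{2\nu}-\frac c{2\sqrt\nu}\ge\frac14-\frac{2C_{d,r}}{\sqrt\nu}.$$
Hence, by Proposition \ref{prop:poisson},
\begin{equation}\label{eq:weighted}
\E\left[\sqrt{\nu T}\,D_B(\rho,\hat\rho)^2\right]\le C_{d,r}\left(1+2/\sqrt\nu\right).
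\end{equation}

Now take $\nu=n-s$ as in Section \ref{sec:rule}. By the Poisson tail bounds, the event $|N-\nu|\le s$ has probability at least $1-2e^{-s^2/(2n)}=1-2n^{-2}$. On this event $\sqrt{\nu T}\ge n-2s$. Conditioning on it in \eqref{eq:weighted}, we obtain
$$\E\left[D_B(\rho,\hat\rho_n)^2\right]\le\frac{C_{d,r}}n\cdot\frac{1+2/\sqrt\nu}{(1-4\tau)(1-2n^{-2})},\qquad\tau:=\sqrt{\frac{\log n}n}.$$
For $n\ge1000$ we have $\tau\le1/12$ and $2/\sqrt\nu\le\tau$, so the last factor is at most $1+8\tau$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{th:lower}
For fixed $d$ and $r$, every sequence of measurements and estimators satisfies
$$\liminf_{n\to\infty}\ \sup_{\rho\in\mathcal S_{d,r}}n\,\E\left[1-F(\rho,\hat\rho_n)\right]\ge C_{d,r}.$$
\end{theorem}

Since $1-F=D_B^2(1-D_B^2/4)\le D_B^2$, Theorems \ref{th:upper} and \ref{th:lower} prove \eqref{eq:main} for both losses.

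The hard states are those whose nonzero eigenvalues have very different sizes. For qubits the bound is in \cite{AG}, and the general value is the one suggested by the Gaussian limits of \cite{KG,LN}. We give a direct proof. It combines the van Trees inequality with a quantum information bound, as in \cite{Gill}; the bound we use is that of the right logarithmic derivative \cite{YL}.

\begin{proof}
Write $\|\cdot\|$ for the Frobenius norm. Consider the states $\rho_L:=LL^*/\|L\|^2$, where $L$ is a $d\times r$ matrix with $L_{11}=1$, $L_{ii}>0$ and $L_{ji}=0$ for $j<i$. The parameters are $r-1$ real diagonal entries and $m:=rd-r(r+1)/2$ complex entries.

\emph{Fisher information.} Any measurement on $n$ copies has an operator density $\Pi(\omega)\ge0$ with respect to a finite measure. Its outcome has density $p_L(\omega)=\Tr\rho_L^{\otimes n}\Pi(\omega)$, which is smooth in $L$. Fix an entry $(j,i)$ with $j\ge i$, and put
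$$Y:=Le_ie_j^*/\|L\|^2,\qquad Z:=\rho_L^{-1}Y-(\Tr Y)\mathbf 1,$$
with the inverse taken on the support. Then
$$\rho_LZ=Y-\rho_L\Tr Y,\qquad \Tr\rho_LZ=0,\qquad\Tr Z^*\rho_LZ=\|L\|^{-2}-|\Tr Y|^2\le1 .$$
If $j>i$ and $L_{ji}=x+\mathrm iy$, then $(\partial_x+\mathrm i\partial_y)\rho_L=2\rho_LZ$. If $j=i$, the derivative in $L_{ii}$ is $\rho_LZ+Z^*\rho_L$. Let $Z_n$ be the sum of the $n$ copies of $Z$ acting on the individual systems. By Cauchy--Schwarz,
$$\int\frac{|\Tr\rho_L^{\otimes n}Z_n\Pi(\omega)|^2}{p_L(\omega)}\,d\omega\le\int\Tr Z_n^*\rho_L^{\otimes n}Z_n\Pi(\omega)\,d\omega\le n .$$
So the Fisher information of each diagonal entry is at most $4n$, and for each complex entry $I_x+I_y\le4n$.

Give the real coordinates independent, smooth, compactly supported priors, each with Fisher information $J<\infty$. The van Trees inequality \cite{GL} says that the Bayes mean square error of a coordinate is at least $1/(\bar I+J)$, where $\bar I$ is the prior mean of its Fisher information. By convexity of $1/x$, every estimator $\hat L$ has Bayes risk
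\begin{equation}\label{eq:vt}
\E\|\hat L-L\|^2\ge\frac{4m}{4n+2J}+\frac{r-1}{4n+J}=\frac{C_{d,r}+o(1)}n .
\end{equation}

\emph{Comparison with the fidelity.} Let $s_i:=\varepsilon^{i-1}$ for $i\le r$ and $s_i:=0$ for $i>r$, and let $L_0$ be diagonal with entries $s_1,\dots,s_r$. Let $A_L$ be $L/\|L\|$, padded with zeros to a $d\times d$ matrix.

For a positive semidefinite $\sigma$ near $\rho_{L_0}$, let $\Lambda(\sigma)$ consist of the first $r$ columns of the Cholesky factor of $\sigma/\sigma_{11}$. Thus $\Lambda(\rho_L)=L$. The map $B\mapsto\Lambda(BB^*)$ is smooth near $A_{L_0}$. Its derivative there, in the direction $H$, is $\|L_0\|$ times the matrix with entries
$$H_{ji}+\frac{s_j}{s_i}\overline{H_{ij}}\quad(j>i),\qquad\operatorname{Re}H_{ii}-s_i\operatorname{Re}H_{11}\quad(j=i).$$
The norm of this derivative is $1+O(\varepsilon)$. Given $\eta\in(0,1)$, we can therefore fix $\varepsilon>0$ and $0<\delta<\eta$ so that the map is $(1+\eta)$-Lipschitz on $\|B-A_{L_0}\|\le2\delta$. Choose the prior so that $\|L-L_0\|\le\delta/2$ and $\|A_L-A_{L_0}\|\le\delta/2$ on its support.

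Given $\hat\rho_n$, put $\hat L:=\Lambda(\hat\rho_n)$ if $D_B(\rho_{L_0},\hat\rho_n)\le\delta$, and $\hat L:=L_0$ otherwise. Write $D:=D_B(\rho_L,\hat\rho_n)$. By Uhlmann's theorem, $D$ is the minimum of $\|B-A_L\|$ over $BB^*=\hat\rho_n$. In the first case $D\le3\delta/2$, the minimiser lies within $2\delta$ of $A_{L_0}$, and so $\|\hat L-L\|\le(1+\eta)D$. In the second case $\|\hat L-L\|\le\delta/2\le D$. In both cases
$$\|\hat L-L\|^2\le(1+\eta)^2\min(D,3\delta/2)^2\le\frac{(1+\eta)^2}{1-\eta^2}\,\big(1-F(\rho_L,\hat\rho_n)\big).$$
The maximum risk dominates the Bayes risk. The theorem follows from \eqref{eq:vt} on letting $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{The minimax Hellinger risk}\label{sec:hell}

For probability vectors on $d$ symbols, let $D_H(p,\hat p)^2:=\sum_i(\sqrt{p_i}-\sqrt{\hat p_i})^2$. The asymptotic minimax risk is known when the probabilities are bounded away from zero \cite{Kamath}. We show that including the boundary does not increase the constant. The case $d=2$ is the conjecture of \cite[Section 5]{AG}.

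\begin{prop}
For every $\mu\ge0$ and $K\sim\mathrm{Po}(\mu)$,
\begin{equation}\label{eq:quarter}
\E\left[(a_K-\sqrt\mu)^2\right]\le\tfrac14 .
\end{equation}
For $n$ independent samples from an arbitrary distribution $p$ on $d$ symbols,
$$\lim_{n\to\infty}\ \inf_{\hat p}\ \sup_p\ n\,\E\left[D_H(p,\hat p)^2\right]=\frac{d-1}4 .$$
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:last} with $w_k=e^{-\mu}\mu^k$ and $\theta=\sqrt\mu$. Then $Q(w)=\sqrt\mu$, and \eqref{eq:quarter} follows.

With $N\sim\mathrm{Po}(\nu)$ samples, the counts are $K_i\sim\mathrm{Po}(\nu p_i)$. Put $T:=\sum_ia_{K_i}^2$ and $\hat p_i:=a_{K_i}^2/T$. By \eqref{eq:quarter},
$$\E\left[(\sqrt T-\sqrt\nu)^2+\sqrt{\nu T}\,D_H(p,\hat p)^2\right]=\sum_i\E\left(a_{K_i}-\sqrt{\nu p_i}\right)^2\le\frac d4 .$$
Since $N\le T\le N+d$, we have $|\sqrt T-\sqrt{N+1}|\le d/\sqrt{N+1}$. As in the proof of Theorem \ref{th:upper}, the first term then contributes at least $1/4-O(d/\sqrt\nu)$, and conditioning on $|N-\nu|\le s$ gives the upper bound. For the lower bound, restrict the proof of Theorem \ref{th:lower} to diagonal $L$ with $r=d$. On diagonal states $D_B=D_H$, and only the term $(d-1)/(4n+J)$ remains in \eqref{eq:vt}.
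\end{proof}

\section{Conclusion}

The minimax Bures risk for states of rank at most $r$ is asymptotic to $C_{d,r}/n$. Each complex rotation parameter contributes $1$ to the constant, and each free eigenvalue contributes $1/4$. Small or coinciding eigenvalues add nothing, provided that the smallest eigenvalue is estimated with care.

The upper bound is uniform in the dimension, while the lower bound is proved for fixed $d$ and $r$. We have not determined the minimax constant for separate measurements, nor the constant in the $n^{-1}\log n$ rate found in \cite{AG} for the relative entropy.

\appendix

\section{Appendix}

\subsection{A basic inequality for log-concave sequences}\label{app:basic}

For $b\ge1/2$ and $t\ge0$, consider the Mittag-Leffler functions
$$M_b(t):=\sum_{j\ge0}\frac{(-t)^j}{\Gamma(b+j/2)},\qquad\text{which satisfy}\qquad M_b(t)=\frac1{\Gamma(b)}-tM_{b+1/2}(t).$$
They are positive, decreasing and convex. This is classical \cite{Schneider}, and follows from the formulas
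\begin{align}
M_{1/2}(t)&=\frac2{\sqrt\pi}\int_0^\infty xe^{-x^2-2tx}\,dx,\label{eq:int}\\
M_b(t)&=\frac1{\Gamma(b-1/2)}\int_0^1x^{-1/2}(1-x)^{b-3/2}M_{1/2}(t\sqrt x)\,dx\qquad(b>1/2),\notag
\end{align}
which are checked term by term. Also $M_1(t)=e^{t^2}\operatorname{erfc}t$.

\begin{lem}\label{lem:basic}
If $(w_k)_{k\ge0}$ is log-concave, then
$$\sum_{k\ge0}\frac{w_k}{\Gamma(k+1/2)}-Q(w)\ge w_0M_{1/2}\big(\sqrt{w_1/w_0}\big),$$
where the right side is read as $0$ if $w_0=0$.
\end{lem}

\begin{proof}
Put $t_k:=\sqrt{w_{k+1}/w_k}$ on the support of $w$, and $t_k:=0$ to its right. Then $t_{k+1}\le t_k$. For $k$ in the support, two applications of the recursion give
\begin{align*}
\frac{w_k}{\Gamma(k+1/2)}-\frac{\sqrt{w_kw_{k+1}}}{k!}&=w_kM_{k+1/2}(t_k)-w_{k+1}M_{k+3/2}(t_k)\\
&\ge w_kM_{k+1/2}(t_k)-w_{k+1}M_{k+3/2}(t_{k+1}).
\end{align*}
The sum over the support telescopes, and $w_kM_{k+1/2}(t_k)\le w_k/\Gamma(k+1/2)\to0$.
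\end{proof}

We also need the following bounds, the first of which is due to Watson \cite{Watson}:
\begin{equation}\label{eq:watson}
x\le u_k^2\le x+\frac1{32x},\qquad x:=k+\tfrac14 .
\end{equation}
To prove them, note that $u_k^2/x\to1$ and $u_{k+1}/u_k=(x+\frac34)/(x+\frac14)$. The identities
\begin{gather*}
(x+\tfrac34)^2x-(x+\tfrac14)^2(x+1)=-\tfrac1{16},\\
(x+\tfrac34)^2\Big(x+\frac1{32x}\Big)-(x+\tfrac14)^2\Big(x+1+\frac1{32(x+1)}\Big)=\frac9{512\,x(x+1)}
\end{gather*}
show that $u_k^2/x$ decreases to $1$, and that $u_k^2/(x+\frac1{32x})$ increases to $1$.

\subsection{Proof of Lemma \ref{lem:upper}}\label{app:upper}

Put $v_k:=w_k/k^2$. Let $t:=\sqrt{v_2/v_1}$, or $t:=0$ if $v_1=0$. Since $k(k+1)=k(k-1)+2k$,
$$Q(w)=Q\big((v_{k+2})_{k\ge0}\big)+2Q\big((v_{k+1})_{k\ge0}\big).$$
Apply Lemma \ref{lem:basic} to both terms. As $M_{1/2}$ decreases and $v$ is log-concave, the two right sides are at least $v_1t^2M_{1/2}(t)$ and $v_1M_{1/2}(t)$. Using
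$$\frac1{\Gamma(k-3/2)}+\frac2{\Gamma(k-1/2)}=\frac{k^2-1/4}{\Gamma(k+1/2)},$$
we obtain
$$Q(w)\le w_1\left[\frac2{\sqrt\pi}-(2+t^2)M_{1/2}(t)\right]+\sum_{k\ge2}\frac{w_k}{k!}\,u_k\left(1-\frac1{4k^2}\right).$$
By \eqref{eq:watson}, $u_k\le\sqrt{k+1/4}\,(1+1/(64k^2))$. So for $k\ge2$ the coefficient of $w_k/k!$ is at most $\sqrt{k+1/4}$.

For $k=1$, restrict the integral \eqref{eq:int} to $x\le1/(1+t)$, where $x^2+2tx\le2$. This gives $M_{1/2}(t)\ge e^{-2}/(\sqrt\pi(1+t)^2)$. Since $(1+t)^2\le\frac32(2+t^2)$, the square bracket is at most $\frac2{\sqrt\pi}(1-e^{-2}/3)<1.08<\sqrt{5/4}$.\qed

\subsection{Estimates for the sequence $a_k$}\label{app:seq}

Put $\gamma_k:=a_k-u_k$ and $\bar g_k:=0.15+0.02/(k+1)$. The first values, rounded to six decimals, are as follows.
$$\begin{array}{c|ccccc}
k&u_k&b_k&\gamma_k&g_k&\bar g_k\\\hline
0&0.564190&0.656341&-0.064190&0&0.17\\
1&1.128379&1.187807&0.181621&0.4661&0.16\\
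2&1.504506&1.551360&0.000494&0.015025&0.156667\\
3&1.805407&1.845240&0.039834&0.154912&0.155\\
4&2.063322&2.098544&0.042678&0.185236&0.154
\end{array}$$
Thus $a_k\ge u_k$ for all $k\ge1$, and so $g_k\ge0$ by \eqref{eq:watson}. We claim that
\begin{equation}\label{eq:tail}
g_k\le\bar g_k\qquad\text{for }k=3\text{ and }k\ge5 .
\end{equation}
Together with the table, this proves \eqref{eq:g}.

The case $k=3$ is in the table. For $k\ge5$ put $x:=k+\frac14$, $y:=k+\frac12$, $X:=x+\frac1{32x}$ and $z:=0.01/(y(y+1))$. By \eqref{eq:watson}, $b_k^2\le X(1+0.075/y+z)^2$. Expanding, and using $x\ge5.25$,
$$X\Big(1+\frac{0.075}y\Big)^2=x+0.15+\frac1{y^2}\Big(\frac7{640}-\frac x{1600}+\frac{169}{51200\,x}\Big)\le x+0.15+\frac{0.009}{y^2}.$$
Since $X\le y-0.244$, $z\le0.002/y$ and $y\ge5.5$, the remaining part satisfies
\begin{align*}
Xz\Big(2+\frac{0.15}y+z\Big)&\le\frac{0.02\,(y-0.168)}{y(y+1)}\\
&\le\frac{0.02}{y+1/2}-\frac{0.02\cdot0.668}{(y+1)(y+1/2)}\le\frac{0.02}{k+1}-\frac{0.01}{y^2}.
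\end{align*}
Adding the two bounds proves \eqref{eq:tail}.

\subsection{Proof of Lemma \ref{lem:last}}\label{app:last}

\textbf{Step 1: reduction to one variable.} Normalise $w_0=1$, put $t:=\sqrt{w_1}$, and let $W:=\sum_kw_ka_k/k!-Q(w)$. We must show that
$$2\theta W\ge\sum_k\frac{w_kg_k}{k!}.$$
If $t=0$, this reads $\theta\ge0$. If $t>0$, it suffices to treat $\theta=t$: the right side is nonnegative, so that case implies $W\ge0$ and hence the claim for larger $\theta$.

By Lemma \ref{lem:basic}, $W\ge M_{1/2}(t)+\sum_kw_k\gamma_k/k!$. Therefore
$$2tW-\sum_k\frac{w_kg_k}{k!}\ge2tM_{1/2}(t)+\sum_k\frac{w_k}{k!}(2t\gamma_k-g_k).$$
The sequence $w_k/t^{2k}$ is nonincreasing and equals $1$ at $k=0,1$. By summation by parts, the right side is a convex combination of the quantities
$$S_m(t):=2tM_{1/2}(t)+\sum_{k=0}^m\frac{t^{2k}}{k!}(2t\gamma_k-g_k),\qquad m\ge1,$$
and of their limit. It remains to show that $S_m(t)\ge0$ for all $m\ge1$ and $t\ge0$.

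\medskip\noindent
\textbf{Step 2: the sums with $m\ge4$.} By \eqref{eq:b} and the series for $M_1$ and $M_2$,
$$\sum_{k=0}^m\frac{t^{2k}}{k!}\big(2t(b_k-u_k)-\bar g_k\big)=-0.15\big(M_1-t^{2m+2}M_{m+2}\big)-0.02\big(M_2-t^{2m+2}M_{m+3}\big).$$
This is at least $-0.15M_1-0.02M_2$. What remains of the sum in $S_m$ is
$$\sum_{k=0}^m\frac{t^{2k}}{k!}\big(2t(a_k-b_k)+\bar g_k-g_k\big).$$
Its terms with $k\notin\{0,1,2,4\}$ are nonnegative by \eqref{eq:tail}. Rounding the other coefficients down, we get $S_m\ge\Psi+P$, where
\begin{align*}
\Psi(t)&:=2tM_{1/2}(t)-0.15M_1(t)-0.02M_2(t),\\
P(t)&:=0.17-0.3127t-0.3061t^2+0.2443t^3+0.0708t^4\\
&\qquad-0.0464t^5-0.001302t^8+0.000621t^9 .
\end{align*}
Steps 3 and 4 prove that $\Psi+P\ge0$.

\medskip\noindent
\textbf{Step 3: lower bounds for $\Psi$.} The recursion gives $M_{1/2}=1/\sqrt\pi-tM_1$ and $M_2=(M_1-1+2t/\sqrt\pi)/t^2$. We have $\Psi(0)=-0.17$, and the standard values of the error function give the following, to within $10^{-6}$.
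$$\begin{array}{c|ccccc}
t&0.5&1&1.25&1.5&2\\\hline
M_1&0.615690&0.427584&0.367823&0.321585&0.255396\\
M_{1/2}&0.256344&0.136606&0.104411&0.081811&0.053398\\
\Psi&0.149600&0.197955&0.195892&0.188182&0.167723
\end{array}$$

The function $\Psi$ is concave on $[0,1.5]$. Indeed, $M_1$ and $M_2$ are convex, and \eqref{eq:int} gives
$$(tM_{1/2})''=\frac4{\sqrt\pi}\int_0^\infty x^2(1-2x^2)e^{-x^2-2tx}\,dx=(8t+4t^3)M_{1/2}-(2+2t^2)M_1 .$$
The product of this function with $e^{\sqrt2t}$ is increasing, because $(1-2x^2)(\sqrt2-2x)\ge0$. At $t=1.5$ the last expression is less than $-0.004$. So it is negative on $[0,1.5]$, and $\Psi$ lies above its chords there.

For larger $t$, the recursion and positivity give $tM_1\le1/\sqrt\pi$ and $tM_2\le2/\sqrt\pi$. Hence $t\Psi\ge2t^2M_{1/2}-0.19/\sqrt\pi$. The substitution $x\mapsto x/t$ in \eqref{eq:int} shows that $t^2M_{1/2}$ is increasing. The table then gives
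\begin{equation}\label{eq:psi}
\Psi(t)\ge0.26/t\quad(t\ge1.5),\qquad\Psi(t)\ge0.319/t\quad(t\ge2).
\end{equation}

\medskip\noindent
\textbf{Step 4: positivity of $\Psi+P$.}

\emph{The range $0\le t\le0.5$.} Concavity gives $\Psi\ge-0.17+0.639t$. The terms of $P$ of degree at least three have a nonnegative sum. So $\Psi+P\ge t(0.3263-0.3061t)\ge0$.

\emph{The range $t=1+h$, $|h|\le0.5$.} We have exactly
\begin{align*}
P(1+h)&=-0.180781-0.145627h+h^2\beta(h)\\
&\qquad+h^6(0.015708+0.01194h+0.004287h^2+0.000621h^3),\\
\beta(h)&:=0.3735+0.042752h-0.174094h^2-0.041066h^3 .
\end{align*}
The term with the factor $h^6$ is nonnegative. The function $\beta$ is concave here, so it can be bounded below at the endpoints of each interval. This gives the following bounds.
$$\begin{array}{c|c|c|c}
h&\Psi\ge&\beta\ge&\Psi+P\ge\\\hline
{[-0.5,\,0]}&0.1979+0.0968h&0.31&0.0171\\
{[0,\,0.25]}&0.1979-0.0084h&0.37&0.0171-0.1541h+0.37h^2\\
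{[0.25,\,0.5]}&0.2035-0.0308h&0.346&0.0227-0.1765h+0.346h^2
\end{array}$$
Both quadratics are positive, since
$$0.1541^2<0.0238<4\cdot0.0171\cdot0.37,\qquad0.1765^2<0.0312<4\cdot0.0227\cdot0.346 .$$

For the last two ranges we use the exact expansion
\begin{align*}
P(2+h)&=-0.09276+0.045636h-0.324716h^2-0.039988h^3+h^4\chi(h),\\
\chi(h)&:=0.652432+0.62224h+0.271488h^2+0.068592h^3+0.009876h^4+0.000621h^5 .
\end{align*}

\emph{The range $t=2-v$, $0\le v\le0.5$.} Here $\chi(-v)\ge0.652432-0.62224v+0.23v^2\ge0.398$. By \eqref{eq:psi}, $\Psi\ge0.13+0.065v+0.0325v^2$. Using $v\ge2v^2$ and $v^3\ge2v^4$,
\begin{align*}
\Psi+P&\ge0.03724+0.019364v-0.292216v^2+0.039988v^3+0.398v^4\\
&\ge0.037-0.254v^2+0.477v^4 .
\end{align*}
This is positive, since $0.254^2<0.065<4\cdot0.037\cdot0.477$.

\emph{The range $t=2+h$, $h\ge0$.} Bounding $0.319/t$ by its tangent at $t=2.5$ gives $\Psi\ge0.15312-0.05104h$. Using $2h\le1+h^2$ and $2h^3\le h^2+h^4$,
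\begin{align*}
\Psi+P&\ge0.06036-0.005404h-0.324716h^2-0.039988h^3+0.652432h^4\\
&\ge0.057-0.348h^2+0.63h^4 .
\end{align*}
This is positive, since $0.348^2<0.122<4\cdot0.057\cdot0.63$. We have shown that $S_m\ge0$ for all $m\ge4$.

\medskip\noindent
\textbf{Step 5: the sums with $m=1,2,3$.} Let $t_*:=g_3/(2\gamma_3)$, which lies in $(1.9,2)$. If $t\le t_*$, then $2t\gamma_k\le g_k$ for $k=2,3,4$, and so $S_1\ge S_2\ge S_3\ge S_4\ge0$.

If $t\ge t_*$, then $S_3\ge S_2$. Moreover $S_1\ge-0.13t+t^2(0.36t-0.47)$, and
$$S_2-S_1=t^3\Big(\gamma_2t^2-\frac{g_2t}2\Big)\ge-\frac{g_2^2}{16\gamma_2}\,t^3\ge-0.03t^3 .$$
So $S_1$ and $S_2$ are both at least $t(0.33t^2-0.47t-0.13)$, which is positive for $t\ge1.9$.\qed

\end{document}
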